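# M-Strings, Monopole Strings and the Uniqueness of Their Jacobi Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the modular linear combinations of M-string BPS free energies for every total charge $K\ge2$. At genus zero there is exactly one, up to scale. This proves the uniqueness conjecture of Hohenegger, Iqbal and Rey, who established it for $K\le6$. Uniqueness persists in the Nekrasov–Shatashvili limit at finite $\epsilon_1$, while the unrefined and fully refined free energies have no modular combination at all. We also determine the exact depth of the modular anomaly for every charge. As a consequence, a primitive M-string counting function is the neutral part of a meromorphic equivariant elliptic genus, with the electric fugacities of the monopole moduli space, if and only if all magnetic charges equal one.

## 1 Introduction and Summary

M2-branes suspended between $N$ parallel M5-branes end on self-dual strings, the M-strings. Their elliptic genera are known for all charges $k=(k_1,\dots,k_{N-1})$ [2]. Their bound states are counted by BPS free energies $\widetilde F^{(k)}(\tau,m,\epsilon_1,\epsilon_2)$, which in general are not modular.

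Hohenegger, Iqbal and Rey [1] made two claims about these functions. The first is that, at genus zero and fixed $K=|k|=\sum k_a$, the sum over all configurations is the only combination that is a Jacobi form. They showed this for $K\le6$ and conjectured it in general, together with a Hecke formula for the sum.

The second concerns $J_k=\lim_{\epsilon_2\to0}\widetilde F^{(k)}/\widetilde F^{(1)}$. For $\gcd(k)=1$ they proposed that $J_k$ is the regularized elliptic genus of the relative moduli space of monopole strings (m-strings) of charge $k$. They tested this against the neutral sector of the Taub-NUT genus [3,4] through order $Q_\tau^{10}$. The proposal was extended to affine charges in [5].

Later work explains why a modular sum should exist. The Nekrasov–Shatashvili (NS) free energies were conjectured to be self-similar [6] and to have a Hecke structure [7]. The Fourier coefficients predicted in [1] also occur as genus-zero Gopakumar–Vafa invariants of the banana manifold [8,9]. These works do not address uniqueness. That question is delicate, because the number of configurations grows exponentially in $K$, while the space of quasi-Jacobi forms containing them grows polynomially. To our knowledge, neither uniqueness for $K>6$ nor the m-string proposal for a primitive charge such as $(2,1)$ has been decided.

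Put $\xi=(2\pi i)^2\epsilon_1\epsilon_2$ and $\widetilde{\mathcal F}_k=\xi\widetilde F^{(k)}$. We study

$$\Phi=\sum_{|k|=K}x_k\,\widetilde{\mathcal F}_k,\qquad T^{(K)}=\sum_{|k|=K}\widetilde{\mathcal F}_k, \tag{1.1}$$

where $k$ runs over the compositions of $K$ and the $x_k$ are constants. There are four regimes: genus zero ($\epsilon_1=\epsilon_2=0$), NS ($\epsilon_2=0$), unrefined ($\epsilon_1=-\epsilon_2=\epsilon$) and refined (no restriction). We call $\Phi$ *modular* if it transforms with some integer weight and some index under some finite-index subgroup of $SL(2,\mathbb Z)$.

> **Theorem 1.** Let $K\ge2$ and let $\Phi$ be modular.
>
> (a) At genus zero, and in the NS limit, $\Phi=x_{(K)}T^{(K)}$. In both regimes $T^{(K)}$ is nonzero and modular under $\Gamma_0(\prod_{p|K}p)$.
>
> (b) In the unrefined and refined regimes, $\Phi=0$.

As in [1], uniqueness refers to the function $\Phi$, since the $\widetilde{\mathcal F}_k$ may obey linear relations. We include the existence of $T^{(K)}$ and its Hecke formula for completeness. The new content is that nothing else is modular.

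Call a node $a$ with $k_a>0$ *balanced* if $2k_a=k_{a-1}+k_{a+1}$. The *depth* of a free energy is the degree of its anomaly, defined in section 2.3. At genus zero it is the degree in $E_2(\tau)$.

> **Theorem 2.** At genus zero and in the NS limit, the coefficient of charge $k$ in the logarithm of the partition function has depth exactly
> $$\delta(k)=\sum_{a\ \text{unbalanced}}k_a+\#\{\text{balanced nodes}\}-1 .$$

The relative moduli space carries $N-2$ electric charges. In section 6.2 we define the neutral part of an equivariant elliptic genus, in a way that includes the Taub-NUT test of [1].

> **Theorem 3.** Let $k_1,\dots,k_{N-1}\geq 1$ and $\gcd(k)=1$. Then $J_k$ is the neutral part of a meromorphic equivariant elliptic genus with $N-2$ electric fugacities if and only if $k=(1,\dots,1)$.

Section 2 sets up the free energies and their anomaly. Section 3 derives a vanishing theorem for BPS degeneracies. Theorem 1 is proved in section 4 at genus zero and in section 5 in the other regimes. Section 6 treats m-strings. The appendices contain a vertex identity and the modular tools.

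## 2 M-String Free Energies

### 2.1 Partition Function

Write $z=(m,\epsilon_1,\epsilon_2)$, $\epsilon_\pm=(\epsilon_1\pm\epsilon_2)/2$, $Q_\tau=e^{2\pi i\tau}$, $Q_m=e^{2\pi im}$ and $q_j=e^{2\pi i\epsilon_j}$. Normalize $\vartheta(x)=2\pi i\,\theta_1(\tau,x)/\theta_1'(\tau,0)$, so that

$$\varphi:=\varphi_{-2,1}=\vartheta(m)^2=\sum_{n,\ell}\mathsf c(4n-\ell^2)\,Q_\tau^nQ_m^\ell=Q_m-2+Q_m^{-1}+O(Q_\tau).$$

This differs by a sign from the expansion in [1].

For partitions $\lambda,\mu$ let

$$\mathsf E(\lambda,\mu)=q_1q_2V_\lambda+\bar V_\mu-(1-q_1)(1-q_2)V_\lambda\bar V_\mu,\qquad V_\lambda=\sum_{(i,j)\in\lambda}q_1^{j-1}q_2^{i-1}, \tag{2.1}$$

where the bar inverts $q_1,q_2$. This character is a sum of $|\lambda|+|\mu|$ monomials $e^{2\pi ix}$ [10]. In terms of these weights $x$, the partition function of [1,2] is $\mathcal Z=\sum_kQ^kZ_k$, where $Q^k=\prod_aQ_a^{k_a}$ and

$$Z_k=\sum_{|\nu_a|=k_a}\ \prod_a\frac{\prod_{x\in\mathsf E(\nu_a,\nu_{a+1})}\vartheta(x-m-\epsilon_+)}{\prod_{x\in\mathsf E(\nu_a,\nu_a)}\vartheta(x)} . \tag{2.2}$$

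For example, $Z_1=\vartheta(m+\epsilon_+)\vartheta(m-\epsilon_+)/\vartheta(\epsilon_1)\vartheta(\epsilon_2)$.

We regard $k$ as a finitely supported sequence on $\mathbb Z$. The simple roots are $\alpha_a$, and the Cartan form is $(k,l)=\sum_a k_a(2l_a-l_{a-1}-l_{a+1})$.

By (2.1), the arguments in the numerator of (2.2) add up to $-2Km$, and those in the denominator to $2K\epsilon_+$. Half the sum of their squares, numerator minus denominator, is

$$I_K+\tfrac12(k,k)\,\epsilon_1\epsilon_2,\qquad I_K:=K(m^2-\epsilon_+^2). \tag{2.3}$$

So $Z_k$ has weight zero and index (2.3), as expected from the worldsheet anomaly [11]. It obeys the index-$K$ elliptic law in $m$. It is also invariant under $\epsilon_1\leftrightarrow\epsilon_2$ and under $(m,\epsilon_1)\to(m-\frac12,\epsilon_1+1)$.

Define $\xi\log\mathcal Z=\sum_kQ^k\mathcal F_k$. The BPS free energies are related to the $\mathcal F_k$ by

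$$\widetilde{\mathcal F}_k=\sum_{u|k}\frac{\mu(u)}{u^3}\mathcal F_{k/u}(u\tau,uz),\qquad \mathcal F_k=\sum_{u|k}\frac1{u^3}\widetilde{\mathcal F}_{k/u}(u\tau,uz). \tag{2.4}$$

They vanish unless the support of $k$ is an interval, because $Z_k$ factorizes across a gap. Up to translation, the remaining charges are the compositions.

### 2.2 BPS and Instanton Expansions

We use three established properties of $\mathcal Z$.

**(P1)** Each coefficient of $Q_\tau$ in $(1-q_1)(1-q_2)\widetilde F^{(k)}$ is a Laurent polynomial in $Q_m$, $q_1^{1/2}$ and $q_2^{1/2}$. In particular, $\mathcal F_k$ is holomorphic near $\epsilon_1=\epsilon_2=0$.

This Gopakumar–Vafa form follows from Okounkov's factorization lemma ([12, Lemma 5.3.4], with a detailed proof in [13]). The lemma states that the Euler characteristics of a factorizable sequence of equivariant sheaves on the $\mathrm{Sym}^nX$ generate the plethystic exponential of Euler characteristics of classes on $X$. By localization, $(Q_m\sqrt{q_1q_2})^KZ_k$ is the Euler characteristic on $\prod_a\mathrm{Hilb}^{k_a}(\mathbb C^2)$ of

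$$\Lambda_{-1}\mathcal E^*\otimes\bigotimes_{n\ge1}\Lambda_{-Q_\tau^n}(\mathcal E+\mathcal E^*)\otimes S_{Q_\tau^n}(T+T^*).$$

Here $T$ is the tangent bundle. The class $\mathcal E$ has the numerator weights of (2.2). By (2.1), it is built from tautological bundles, their duals and complexes $R\mathrm{Hom}(\mathcal O_Z,\mathcal O_{Z'})$. All of these are additive over disjoint supports. The lemma therefore applies with $X=\mathbb C^2$, order by order in $Q_\tau$ and $Q_m$.

**(P2)** The unrefined $\mathcal Z$ is given by the topological vertex on the web described in section 3, up to a factor independent of the $Q_a$ [2,14].

**(P3)** The same web gives the instanton expansion of the five-dimensional $\mathcal N=1^*$ theory ([14] and [1, section 3.1]). With $q=e^{2\pi i\epsilon}$, its perturbative and one-instanton terms are

$$\widetilde F^{(k)}=-\delta_{k,(1,\dots,1)}\frac{Q_m-2+Q_m^{-1}}{q-2+q^{-1}}+Q_\tau\,\frac{Q_m+Q_m^{-1}-q-q^{-1}}{q-2+q^{-1}}\,P_k(Q_m)+O(Q_\tau^2), \tag{2.5}$$

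where $P_k$ does not depend on $q$.

### 2.3 Modular Anomaly

For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ set

$$f|_{w,I}\,g=(c\tau+d)^{-w}e^{-\frac{2\pi icI(z)}{c\tau+d}}f\Big(g\tau,\frac z{c\tau+d}\Big),\qquad s_g=\frac{c}{2\pi i(c\tau+d)} .$$

From now on, *Jacobi form* means covariant under all of $SL(2,\mathbb Z)$. Poles in $\epsilon_1,\epsilon_2$ are allowed.

Define $\mathcal F_k(s)$ by replacing $Z_k$ with $e^{s\xi(k,k)/2}Z_k$ in $\xi\log\mathcal Z$. Then (2.3) gives

$$\mathcal F_k(s)|_{-2,I_K}\,g=\mathcal F_k\Big(s_g+\frac s{(c\tau+d)^2}\Big). \tag{2.6}$$

Differentiating the definition gives the anomaly equation

$$\partial_s\mathcal F_k=\tfrac12\sum_{l+l'=k}(l,l')\,\mathcal F_l\mathcal F_{l'}+\tfrac12\xi\,(k,k)\,\mathcal F_k . \tag{2.7}$$

By induction on $|k|$, the function $\mathcal F_k(s)$ restricts to $\xi=0$ and is a polynomial in $s$ there. Its degree is the depth. At genus zero, $s$ acts as a shift of $E_2/12$.

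For $\xi\ne0$, the function $\mathcal F_k(s)$ is a finite sum $\sum_{j\ge1}e^{sj\xi}\mathcal F_{k,j}$. Each $\mathcal F_{k,j}$ is a Jacobi form of index $I_K+j\epsilon_1\epsilon_2$.

### 2.4 The M5-Brane Ensemble

Let $S_K=\sum_{|k|=K}\mathcal F_k$, and let $\sigma$ translate the chain by one node. For $\xi=0$, equation (2.7) gives

$$\partial_sS_K=\tfrac12\sum_{|l|+|l'|=K}\mathcal F_l\mathcal F_{l'}\sum_{r\in\mathbb Z}(l,\sigma^rl')=0,$$

because the constant sequence $\sum_r\sigma^rl'$ is annihilated by the Cartan matrix. So $S_K$ is a Jacobi form.

By (2.4), $T^{(K)}=\sum_{u|K}\mu(u)u^{-3}S_{K/u}(u\tau,uz)$ is covariant under $\Gamma_0(\prod_{p|K}p)$. It is nonzero by (2.5). This is the existence part of Theorem 1.

## 3 BPS Degeneracies and Flop Transitions

A *web* $\Gamma$ is a finite bipartite graph in which each vertex meets one edge of each of three colours. Its partition function is

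$$Z_\Gamma=\sum_{\{\lambda_e\}}\prod_e(-Q_e)^{|\lambda_e|}\prod_{\rm black}C_{\lambda_1\lambda_2\lambda_3}\prod_{\rm white}C_{\lambda_1^t\lambda_2^t\lambda_3^t},$$

where $C$ is the cyclically symmetric topological vertex [15] and $\lambda_i$ labels the incident edge of colour $i$. A monomial in the $Q_e$ has a degree $(d_1,d_2,d_3)$ in the three colours.

The web in (P2) has $N$ black–white pairs. Each pair is joined by edges of colours 1 and 3, with parameters $Q_\tau/Q_m$ and $Q_m$. Consecutive pairs are joined by edges of colour 2, with parameters $Q_a/Q_m$. We close the chain with one more edge of colour 2 and set its parameter to zero. The monomial $Q^kQ_\tau^nQ_m^\ell$ then has degree $(n,\,K,\,\ell+n+K)$.

Flopping all edges of one colour gives another web $\Gamma'$. The resulting identity is a form of the flop invariance of the vertex [16], and such flops of periodic webs were studied in [17]. Appendix A proves the following statement, for colour 3 and hence by cyclic symmetry for each colour.

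*If $\mathrm{PLog}\,Z_\Gamma$ contains a monomial of degree $(d_1,d_2,d_3)$, then either this degree is $(0,0,1)$, or $\mathrm{PLog}\,Z_{\Gamma'}$ contains a monomial of degree $(d_1,d_2,2d_1+2d_2-d_3)$.*

The quadratic form

$$D=(d_3-d_1-d_2)^2-4d_1d_2$$

is symmetric in the three degrees and is preserved by this map. Suppose $D>0$, and let $d_3$ be the largest degree. Then $d_3>d_1+d_2$, since otherwise $0\le d_1+d_2-d_3\le\min(d_1,d_2)$ and $D\le0$. The flop therefore lowers the total degree.

Degrees are non-negative in every web, so repeated flops must end at a permutation of $(0,0,1)$. Hence $D=1$. For M-strings $D=\ell^2-4nK$, and we obtain, in the unrefined regime and hence at genus zero,

$$\boxed{\ \text{the coefficient of }Q_\tau^nQ_m^\ell\text{ in }\widetilde F^{(k)}\text{ vanishes if }\ \ell^2-4nK>1.\ } \tag{3.1}$$

For the web with two vertices, this bound is contained in [8].

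## 4 Holomorphic Jacobi Forms

### 4.1 Separating the Multi-Coverings

For $M|K$ define

$$G_M=\sum_{|k|=M}x_{(K/M)k}\,\mathcal F_k,\qquad \Phi_M=\sum_{|k|=M}x_{(K/M)k}\,\widetilde{\mathcal F}_k .$$

By (2.4),

$$\Phi=\sum_{u|K}\frac{\mu(u)}{u^3}G_{K/u}(u\tau,uz),\qquad G_M=\sum_{u|M}\frac1{u^3}\Phi_{M/u}(u\tau,uz). \tag{4.1}$$

For $g\in\Gamma_0(K)$ we have $\Phi|_{-2,I_K}g=\Phi(s_g)$, where $\Phi(s)$ is obtained by using $G_{K/u}(s/u)$ in (4.1).

Let $\Phi\ne0$ be modular of weight $w$ and index $I$. For a sufficiently divisible $L$, its group contains matrices $g_n\in\Gamma_0(K)$ with bottom row $(L,1+nL^2)$, for all $n$. For these matrices,

$$\Phi(s_g)=(c\tau+d)^{w+2}\,e^{(2\pi i)^2s_g(I-I_K)}\,\Phi .$$

As $n\to\infty$ we have $s_g\to0$, which forces $w=-2$. Both sides are then entire in $s$, so

$$\Phi(s)=e^{(2\pi i)^2s(I-I_K)}\,\Phi\qquad\text{for all }s. \tag{4.2}$$

If $\xi=0$, the left side is a polynomial. Hence $I=I_K$ and $\Phi(s)$ is constant. The same argument shows that a modular $G_M$ is a Jacobi form in this case.

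Still for $\xi=0$, let $j$ be the largest degree in $s$ among the $G_{K/u}(s)$ with $u$ squarefree. By (2.6), their coefficients of $s^j$ are Jacobi forms of weight $-2-2j$. If $j>0$, these coefficients cancel in $\Phi(s)$. This contradicts the independence lemma (B4), so $j=0$.

If $\xi\ne0$, equation (4.2) says that only one exponential $e^{sj\xi}$, with $j\ge1$, survives in $\Phi(s)$. We apply (B4) to the coefficient of each other exponential.

In every regime the conclusion is

$$G_M\ \text{is a Jacobi form of weight }-2\text{ and index }\tfrac MK I\text{ whenever }K/M\text{ is squarefree}, \tag{4.3}$$

with $I=I_K+j\epsilon_1\epsilon_2$.

### 4.2 Polar Terms

For the rest of this section we work at genus zero and assume (4.3). Let $c_M(n,\ell)$ and $b_M(n,\ell)$ be the Fourier coefficients of $G_M$ and $\Phi_M$. A term is *polar* if $D=\ell^2-4nM>0$. By (3.1) and (4.1), for $D>0$,

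$$c_M(n,\ell)=\begin{cases}u^{-3}\,b_{M/u}(n/u,\ell/u)&\text{if }D=u^2\text{ and }u\mid\gcd(n,\ell,M),\\0&\text{otherwise.}\end{cases} \tag{4.4}$$

In particular, if $p|M$ and $p^2|D$, then $c_M(n,\ell)=p^{-3}c_{M/p}(n/p,\ell/p)$.

Statement (4.3) gives no information when $K/M$ has a square factor. We claim, however, that *for every $M|K$ there is a Jacobi form $H_M$ of weight $-2$ and index $M$ with the same polar terms as $G_M$.*

By induction on $K/M$, it suffices to construct $H_{M/p^2}$ from $H_M$ and $H_{M/p}$, for a prime $p$ with $p^2|M$. Using the Hecke operator of (B1), put

$$R=H_M-H_{M/p}|V_p .$$

Consider a polar term of $R$ with $p|\ell$, so that $p^2|D$. By (4.4), its coefficient is

$$c_M(n,\ell)-p^{-3}c_{M/p}(n/p,\ell/p)-c_{M/p}(pn,\ell)=-p^{-3}c_{M/p^2}(n,\ell/p).$$

Now apply the index-lowering operator $U_p^*$ of (B1), which only sees terms with $p|\ell$. The $p$ summands in each polar coefficient are equal, by the elliptic law of $G_{M/p^2}$. So $H_{M/p^2}=-p^2\,R|U_p^*$ has the required polar terms.

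### 4.3 Uniqueness at Genus Zero

We need the following fact.

*A Jacobi form $R$ of weight $-2$ and index $M>1$ vanishes if all its polar terms have $D=1$.*

Forms with this restriction are said to have optimal growth in [18]. Suppose that $R$ has a polar coefficient $\beta\ne0$ at $\ell=r$, so that $r^2\equiv1\pmod{4M}$. Write the theta decomposition $R=\sum_\ell h_\ell\,\vartheta_{M,\ell}$. Then $R'=\sum_\ell h_{r\ell}\,\vartheta_{M,\ell}$ is again a Jacobi form [19, §5], and its polar terms also have $D=1$.

The expansion of $R'$ therefore starts with $\beta(Q_m+Q_m^{-1})+\beta'$ at order $Q_\tau^0$. By (B2), this term must equal $\text{const}\cdot X^2(1+MX^2/12)+O(X^6)$, where $X=2\pi im$. That forces $\beta'=-2\beta$ and $M=1$, a contradiction. So $R$ has no polar terms, and it vanishes because its weight is negative.

Now put $\lambda=x_{(K)}$. We show by induction on $M|K$ that

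$$H_M=\lambda\,\varphi|V_M,\qquad b_M(n,\ell)=\lambda\ \text{ whenever }D=1. \tag{4.5}$$

For $M=1$ we have $G_1=\lambda\varphi$. The polar terms of $\varphi|V_M$ are given by (4.4) with all $b=1$. If (4.5) holds for the proper divisors of $M$, then $H_M-\lambda\varphi|V_M$ has polar terms only at $D=1$. It therefore vanishes, which gives (4.5) for $M$.

A Jacobi form of negative weight is fixed by its polar terms. So any $G_M$ that is a Jacobi form equals $\lambda\varphi|V_M$. Inserting (4.3) in (4.1) gives

$$\boxed{\ \Phi=\lambda\sum_{u|K}\frac{\mu(u)}{u^3}\,(\varphi|V_{K/u})(u\tau,um)=\lambda\sum_{n,\ell}\mathsf c(4nK-\ell^2)\,Q_\tau^nQ_m^\ell .\ } \tag{4.6}$$

By section 2.4 this applies to $x_k=1$, where it is the Hecke formula conjectured in [1]. Hence $\Phi=\lambda T^{(K)}$, which proves Theorem 1 at genus zero.

## 5 Jacobi Forms in the Omega Background

### 5.1 Poles

At finite $\epsilon_{1,2}$ the index is negative in suitable directions, so a Jacobi form is fixed by its poles. This principle was used for E-strings in [20].

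Let $\mathsf G_M=G_M/\xi$ in the unrefined and refined regimes, and $\mathsf G_M=G_M/\epsilon_1$ in the NS limit. These functions are periodic in the real directions of $z$. Superscripts $0$ and NS denote restriction to those regimes.

By (2.2), poles can only lie on hypersurfaces $r_1\epsilon_1+r_2\epsilon_2\in\mathbb Z+\mathbb Z\tau$ with integer $r_1,r_2$. Each of these is a modular image of a *real* one, on which $r_1\epsilon_1+r_2\epsilon_2\in\mathbb Z$. Real poles can be read off from the Fourier coefficients. By (P1) and (4.1), they occur only at rational $\epsilon_1$ or $\epsilon_2$.

At $\epsilon_1=a/u$, in lowest terms, there is no pole unless $u|M$. In that case the singular terms of (4.1) add up to $u^{-3}G_{M/u}(u\tau,uz)$. Periodicity moves this singularity to the origin. Up to nonzero constants, we find:

- In the NS limit, a simple pole with residue $G^0_{M/u}(u\tau,um+\frac a2)$.
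- In the unrefined regime, a double pole with coefficient $G^0_{M/u}(u\tau,um)$. There is no simple pole, since $\mathsf G_{M/u}$ is even in $\epsilon$.
- In the refined regime, a simple pole with residue $\mathsf G^{\rm NS}_{M/u}(u\tau,um+\frac a2,u\epsilon_2)$.

Suppose that $G_K$ is a Jacobi form. By (B3), these leading coefficients are modular. Section 4.1 then shows that $G^0_M$ (in the refined regime, $G^{\rm NS}_M$) is a Jacobi form for *every* $M|K$. By section 4.3,

$$G_M^0=\lambda\,\varphi|V_M\qquad\text{for all }M|K. \tag{5.1}$$

### 5.2 Nekrasov–Shatashvili Limit

Subtracting $\lambda T^{(K)}$ from $\Phi$, we may assume $\lambda=0$. By (5.1), all real poles disappear. Any $\mathsf G_M$ that is a Jacobi form is then entire in $\epsilon_1$, with index $-M/4$, so it vanishes by (B3). Now (4.3) and (4.1) give $\Phi=0$. This completes the proof of Theorem 1(a).

### 5.3 Unrefined Free Energies

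Here the index of $G_K$ is $Km^2-j\epsilon^2$ with $j\ge1$. If $\lambda=0$, the argument of section 5.2 gives $\Phi=0$. Suppose then that $\lambda\ne0$.

By (2.5) and (4.5), $x_{(K/M)(1,\dots,1)}=b_M(0,1)=\lambda$ for all $M|K$. Hence $G_K$ and $\lambda\,\mathcal F_1|V_K$ have the same $Q_\tau^0$ term. Its quadratic Taylor part is a nonzero multiple of $\lambda m^2\sum_{u|K}u^{-1}$. By (B2) the two forms have the same index, so $j=K$.

By (B1), $\mathcal F_1|V_M$ has a multi-covering expansion of the form (4.1), with constituents that are even in $\epsilon$ and satisfy (P1). Its genus-zero limit is $\varphi|V_M$. So section 5.1 and (5.1) show that $(G_M-\lambda\mathcal F_1|V_M)/\xi$ has no real poles. For squarefree $K/M$ it is a Jacobi form of negative index in $\epsilon$, and it vanishes. Möbius inversion gives

$$\Phi/\xi=\frac\lambda K\sum_{b\bmod K}Z_1\Big(\frac{\tau+b}K,z\Big).$$

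The coefficient of $Q_\tau$ on the right is $\lambda$ times the coefficient of $Q_\tau^K$ in $Z_1=-\vartheta(m)^2/\vartheta(\epsilon)^2$. As $q\to\infty$ it grows like

$$-\lambda\,(K+1)\,(Q_m-2+Q_m^{-1})\,q^{K-1}.$$

By (2.5), the coefficient of $Q_\tau$ on the left stays bounded. For $K\ge2$ this is a contradiction, so $\Phi=0$.

### 5.4 Refined Free Energies

The unrefined restriction of $\Phi$ vanishes by section 5.3, so $\lambda=0$. By section 5.1, every $G_M^{\rm NS}$ is a Jacobi form. By section 5.2, all of them vanish.

Thus $\mathsf G_M$ has no poles at rational $\epsilon_1$, and by symmetry none at rational $\epsilon_2$. For squarefree $K/M$ it is therefore entire. Its index in $(\epsilon_1,\epsilon_2)$ is $\frac MK(-K\epsilon_+^2+j\epsilon_1\epsilon_2)$, which is negative on every line of negative rational slope. By (B3) it vanishes on all these lines, and hence identically. This proves Theorem 1(b).

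## 6 m-String Elliptic Genera

### 6.1 Depth of the Anomaly

For $\xi=0$, the solution of (2.7) is a sum over trees:

$$\mathcal F_k(s)=\sum_{n\ge1}\frac{s^{n-1}}{n!}\sum_{l_1+\dots+l_n=k}t(l_1,\dots,l_n)\prod_i\mathcal F_{l_i}(0),\qquad t=\sum_{\mathcal T}\prod_{ij\in\mathcal T}(l_i,l_j), \tag{6.1}$$

where $\mathcal T$ runs over the trees on $\{1,\dots,n\}$. Indeed, differentiating in $s$ amounts to cutting one edge. By the matrix-tree theorem, $t$ is any principal $(n-1)$-minor of

$$\mathcal L_{ij}=\delta_{ij}\,(l_i,k)-(l_i,l_j).$$

Let $B$ and $U$ be the balanced and unbalanced nodes in the support of $k$. Thus $(\alpha_a,k)=0$ for $a\in B$. The leftmost maximal entry of $k$ is unbalanced, so $U$ is not empty. Call a part $l_i$ *inner* if it is supported in $B$, and *outer* otherwise. We compute $t$ by deleting the row and column of an outer part.

The row of an inner part is $-(l_i,l_j)$, which is linear in $l_i$. So $t=0$ unless the inner parts are linearly independent. There are at most $\sum_{a\in U}k_a$ outer parts. Hence $n\le\delta(k)+1$, and the depth is at most $\delta(k)$.

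Consider the terms with $n=\delta(k)+1$. The inner parts form a basis of $\mathbb R^B$, and each outer part is a simple root $\alpha_a$, $a\in U$, modulo $\mathbb R^B$. Taking the Schur complement of the inner block gives

$$t=(-1)^{|B|}\,\det{\rm Gram}(\text{inner parts})\cdot t_* . \tag{6.2}$$

Here $t_*$ is the tree sum for $k_a$ copies of each $\bar\alpha_a$, the projection of $\alpha_a$ orthogonal to $\mathbb R^B$. It does not depend on the decomposition of $k$.

To see that $t_*\ne0$, consider its matrix $\bar{\mathcal L}$. On vectors supported on the copies of $\bar\alpha_a$ with sum zero, it acts by $(\alpha_a,k)\ne0$. On vectors that take a single value $v_a$ on each set of copies, it acts by

$$v_a\mapsto\sum_{a'}k_{a'}\,(\bar\alpha_a,\bar\alpha_{a'})\,(v_a-v_{a'}).$$

For $a<a'$, the pairing $(\bar\alpha_a,\bar\alpha_{a'})$ equals $-1/(a'-a)$ if the two nodes are consecutive in $U$, and is zero otherwise. This is a path with nonzero weights, so the kernel of $\bar{\mathcal L}$ consists of the constants only. Its cofactor $t_*$ is therefore nonzero.

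It remains to exclude cancellations. Go to genus zero, set $Q_\tau=0$ and take $Q_m>1$ real. By (2.4) and (2.5),

$$\mathcal F_l(0)=u^{-3}(Q_m^u-2+Q_m^{-u})>0\quad\text{for }l=(u,\dots,u),$$

and $\mathcal F_l(0)=0$ for other $l$. The Gram determinants in (6.2) are positive, so all contributions have the same sign. At least one is nonzero: take the inner parts $k_b\alpha_b$, and simple roots as the outer parts. This proves Theorem 2.

For $k=(2,1)$, the top term of (6.1) is $-\frac32\varphi^3s^2$. This reproduces the term $-E_2^2\varphi^3/96$ in [1]. For $k=(3,2,1)$ we get $\delta=4$ rather than $K-1=5$, in agreement with the tables of [1].

### 6.2 Neutral Sectors

Write $\epsilon=\epsilon_1$. A quaternionic tangent direction with weights $\epsilon/2\pm\gamma$ contributes to an elliptic genus the factor

$$f(\gamma)=\frac{\vartheta(m+\gamma)\,\vartheta(m-\gamma)}{\vartheta(\epsilon/2+\gamma)\,\vartheta(\epsilon/2-\gamma)} .$$

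This function is elliptic in $\gamma$, with weight zero and index $I_1$.

By a *meromorphic equivariant elliptic genus with $r$ electric fugacities*, in real dimension $4(K-1)$, we mean any meromorphic function $\Psi(\tau,m,\epsilon;\gamma_1,\dots,\gamma_r)$ with two properties. It is elliptic in each $\gamma_a$, and it has weight zero and index $I_{K-1}$ under a finite-index subgroup. This includes every fixed-point sum of products of $K-1$ factors $f$, with or without further corrections that preserve these laws.

The zero-charge sector is obtained by integrating over the real parts of the $\gamma_a$ [1,3,4]. We allow any prescription for the contour. Thus $J$ is a *neutral part* of $\Psi$ if

$$J=\int_C\Psi\,d^r\gamma$$

for all $(\tau,m,\epsilon)$ outside countably many proper analytic subsets. Here $C$ is a rational $r$-cycle in $(\mathbb C/(\mathbb Z+\tau\mathbb Z))^r$ that avoids the poles, and it may depend on the point.

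For $\gcd(k)=1$ we have $J_k=\mathcal F_k/\mathcal F_1$ in the NS limit. By Theorem 2,

$$J_k|_{0,I_{K-1}}\,g=\sum_{j=0}^{\delta(k)}s_g^j\,J_{k,j},\qquad J_{k,\delta(k)}\ne0,$$

and the $J_{k,j}$ are periodic in $\tau$. We now show:

$$\boxed{\ \text{if }J_k\text{ is a neutral part of }\Psi,\text{ then }r\ge\delta(k).\ } \tag{6.3}$$

Fix a generic point $(\tau,m,\epsilon)$. The rescaling $\gamma\to\gamma/(c\tau+d)$ identifies the tori at $\tau$ and $g\tau$, together with the poles of $\Psi$. Hence $(c\tau+d)^r\,J_k|g$ is the integral of $\Psi$ over another cycle at the original point. The complement of the poles is an algebraic variety, so its homology is finite-dimensional. All these numbers therefore lie in a finite-dimensional vector space over $\mathbb Q$.

Take the matrices $g_n$ of section 4.1, and put

$$t_n=\frac{1+nL^2}L,\qquad P(y)=\sum_j(2\pi i)^{-j}J_{k,j}\,y^{r-j}.$$

At each generic point we obtain a nontrivial finite integer relation $\sum_na_nP(\tau+t_n)=0$. There are only countably many such relations, so one of them holds identically in $(\tau,m,\epsilon)$.

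The coefficients of $P$ are periodic in $\tau$. Hence the rational function $\sum_na_nP(y+t_n)$ vanishes at every $y\in\tau+\mathbb Z$, and so it vanishes identically. If $\delta(k)>r$, it has a pole at $y=-t_n$ whenever $a_n\ne0$. This contradiction proves (6.3).

If some $k_a\ge2$, the leftmost maximal entry of $k$ is unbalanced and at least 2. Then $\delta(k)\ge N-1$, which exceeds the number $N-2$ of electric fugacities. This proves the "only if" part of Theorem 3.

### 6.3 Charge $(1,\dots,1)$ Configurations

Put

$$\zeta=\frac{\vartheta'}{2\pi i\,\vartheta},\qquad \rho=\frac{\vartheta(m+\epsilon/2)\,\vartheta(m-\epsilon/2)}{\vartheta(\epsilon)} .$$

Matching the two simple poles of $f$ and using $f(m)=0$, we find

$$f(\gamma)=\rho\,[\zeta(\gamma+\tfrac\epsilon2)-\zeta(\gamma-\tfrac\epsilon2)]+W,\qquad W=-\rho\,[\zeta(m+\tfrac\epsilon2)-\zeta(m-\tfrac\epsilon2)].$$

Integrate over a horizontal period that has both poles on the same side. The two $\zeta$ terms cancel, and the integral equals $W$.

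On the other hand, (2.2) gives

$$J_{(1,1)}=\lim_{\epsilon_2\to0}\frac{\vartheta(m+\epsilon_-)\vartheta(m-\epsilon_-)-\vartheta(m+\epsilon_+)\vartheta(m-\epsilon_+)}{\vartheta(\epsilon_1)\,\vartheta(\epsilon_2)}=W .$$

The Taub-NUT identity therefore holds to all orders in $Q_\tau$. Since $J_{(1,\dots,1)}=J_{(1,1)}^{N-2}$ [1], this function is the neutral part of $\prod_{a=1}^{N-2}f(\gamma_a)$. That product is the fixed-point genus of the Lee–Weinberg–Yi space, considered at $\epsilon=0$ in [3]. This completes the proof of Theorem 3.

## 7 Summary and Further Remarks

The space of modular combinations of M-string free energies of total charge $K\ge2$ is one-dimensional at genus zero and in the NS limit. It is zero in the unrefined and refined regimes. The uniqueness found in [1] for $K\le6$ thus holds for all $K$ and extends to finite $\epsilon_1$. It rests on the bound (3.1), which leaves so few polar terms that Hecke operators determine them all.

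The m-string proposal, in the form in which it was tested, holds for distinct fundamental monopoles and fails for every other primitive charge. The first failure is the $SU(3)$ charge $(2,1)$, whose anomaly has depth two while its moduli space has one electric fugacity.

Theorem 3 concerns meromorphic genera, as defined in section 6.2. We have not computed the full trace of the sigma model on a higher monopole moduli space. That trace can be non-holomorphic and can depend on the size of the asymptotic circles [4]. It might still reproduce $J_k$ in some regime, but only through contributions that are not integrals of a meromorphic Jacobi form over the electric fugacities.

## A Flop of the Topological Vertex

Let $x_\nu=(q^{i-1/2-\nu_i})_{i\ge1}$ and $\kappa_\nu=2\sum_{(i,j)\in\nu}(j-i)$. The vertex is

$$C_{\lambda\mu\nu}=q^{\kappa_\mu/2}s_{\nu^t}(x_\emptyset)\sum_\eta s_{\lambda^t/\eta}(x_\nu)\,s_{\mu/\eta}(x_{\nu^t}).$$

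The sum over one edge of colour 3 defines a four-leg amplitude $\mathcal B$ by

$$\sum_\sigma(-Q)^{|\sigma|}C_{\sigma\lambda\nu}C_{\sigma^t\lambda'\nu'}=\Pi(Q)\,\mathcal B(\lambda,\nu;\lambda',\nu';Q),\qquad \Pi(Q)=\prod_{i,j\ge1}(1-Qq^{i+j-1}).$$

The dual skew Cauchy identity gives, in plethystic notation,

$$\mathcal B=q^{(\kappa_\lambda+\kappa_{\lambda'})/2}\,s_{\nu^t}(x_\emptyset)s_{\nu'^t}(x_\emptyset)\prod_r(1-Qq^r)\sum_\eta(-Q)^{|\eta|}s_{\lambda/\eta}[x_{\nu^t}-Qx_{\nu'}]\,s_{\lambda'/\eta^t}[x_{\nu'^t}-Qx_\nu].$$

Here $q^r$ runs over the monomials of $\mathsf E(\nu^t,\nu')$ at $q_1=q_2^{-1}=q$. There are $|\nu|+|\nu'|$ exponents $r$. They add up to $-(\kappa_\nu+\kappa_{\nu'})/2$, and they change sign when $\nu$ and $\nu'$ are both transposed. In particular, $\mathcal B$ is a polynomial in $Q$.

Using $s_{\lambda/\eta}[-QX]=(-Q)^{|\lambda|-|\eta|}s_{\lambda^t/\eta^t}[X]$ and $s_{\nu^t}(x_\emptyset)=q^{\kappa_\nu/2}s_\nu(x_\emptyset)$, we obtain

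$$\mathcal B(\lambda,\nu;\lambda',\nu';Q)=(-Q)^{|\lambda|+|\lambda'|+|\nu|+|\nu'|}\,q^{\kappa_\lambda+\kappa_{\lambda'}}\,\mathcal B(\lambda^t,\nu'^t;\lambda'^t,\nu^t;Q^{-1}).$$

Apply this to every edge $h$ of colour 3. The two half-edges of colour 2 adjacent to $h$ are exchanged, and the result is again a web $\Gamma'$. The powers of $q$ cancel, because the two ends of an edge carry transposed partitions.

Let $Z'_\Gamma=Z_\Gamma/\prod_h\Pi(Q_h)$. Then

$$Z'_\Gamma(Q_e,\,Q_h)=Z'_{\Gamma'}(Q_eQ_{h(e)}Q_{h'(e)},\,Q_h^{-1}),$$

where $e$ has colour 1 or 2, and $h(e),h'(e)$ are the edges of colour 3 at its ends. This invertible monomial substitution commutes with PLog and acts on degrees by $d_3\mapsto2d_1+2d_2-d_3$. Finally, $\mathrm{PLog}\,\Pi(Q)$ is linear in $Q$. This proves the statement used in section 3.

## B Modular Building Blocks

**(B1) Hecke-like operators** [18,19]. For a Jacobi form $f$ of weight $-2$ and index $I$, the form

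$$f|V_M=\sum_{u|M}u^{-3}\,Y_{M/u}(u\tau,uz),\qquad Y_M=\frac1M\sum_{b\bmod M}f\Big(\frac{\tau+b}M,z\Big),$$

has weight $-2$ and index $MI$. For a prime $p$ and one elliptic variable, $f|V_p$ has coefficients $c(pn,\ell)+p^{-3}c(n/p,\ell/p)$.

If $R$ has index $p^2M'$, then $R|U_p^*$ is the Jacobi form of the same weight and index $M'$ with coefficients

$$\sum_{j\bmod p}c_R\big(n+j\ell+j^2M',\ p(\ell+2jM')\big).$$

It arises by summing $R$ over translations by $p$-torsion points, and is the operator $u_p$ of [18, §4.4].

**(B2) Taylor coefficients** [19, §3]. Let $f$ be a Jacobi form of weight $-2$ and index $I$, holomorphic near $z=0$ and with no negative powers of $Q_\tau$. The Taylor coefficients of degree $j$ of $e^{-(2\pi i)^2E_2I/12}f$ are modular forms of weight $j-2$. There are none of weight $-2$, of weight $2$, or of odd weight. So the $Q_\tau^0$ term of $f$ is

$$f_2(z)\Big(1+\tfrac{(2\pi i)^2}{12}I(z)\Big)+O(z^6),$$

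with $f_2$ a quadratic form.

**(B3) Translations.** Let $f$ be a Jacobi form of rational index that is periodic under a full rational lattice of real translations of $z$. Conjugating by $\tau\to-1/\tau$ gives the elliptic law for $\tau$ times this lattice.

Combining the two laws shows that $f(\tau,z+\beta)$ is modular for every rational $\beta$, under a principal congruence subgroup [19, §1]. So is its leading Laurent coefficient at $\epsilon_1=0$.

Suppose that $f$ is entire along a rational line on which its index is negative. The elliptic law and the argument principle would give a negative number of zeros in a period cell. So $f$ vanishes on that line.

**(B4) Independence of levels.** *Let $P$ be squarefree. For $u|P$, let $f_u$ be meromorphic Jacobi forms of a common weight and of index $I/u$, with $I\ne0$. If $\sum_uf_u(u\tau,uz)=0$, then all $f_u$ vanish.*

This is an analogue of a classical lemma of Atkin and Lehner. Write $P=pL$ with $p$ prime, and put $A=\sum_{u|L}f_u(u\tau,uz)$. Then $A$ is covariant under $\Gamma_0(L)$. It equals minus the sum of the terms with $p|u$, so it is also invariant under $\tau\to\tau+1/p$.

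The matrix $\left(\begin{smallmatrix}1&1/p\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\L&1\end{smallmatrix}\right)$ has first column $p^{-1}(p+L,\,pL)$. The primitive vector $(p+L,\,pL)$ is the first column of an element of $\Gamma_0(L)$. Hence $A$ is covariant under an upper triangular matrix with diagonal $(p^{-1},p)$.

Conjugating by its powers shows that $A$ is invariant under $\tau\to\tau+p^{-2j}$ for all $j$. So $A$ does not depend on $\tau$.

Now compare covariance under $\left(\begin{smallmatrix}1&0\\L&1\end{smallmatrix}\right)$ at $\tau$ with covariance under $\left(\begin{smallmatrix}1&0\\2L&1\end{smallmatrix}\right)$ at $\tau/2$. This gives $A=e^{2\pi iLI(z)/(L\tau+1)}A$, so $A=0$. Induction on the number of primes, applied to $A$ and to the remaining terms, finishes the proof.
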